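\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W^K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title{Minimax Optimal Weights for High-Dimensional Model Averaging\\ via Calibrated Cross-Validation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cross-validation weights in model averaging estimate a population optimum $w^*$. For $K$ misspecified candidate models with $s$-sparse pseudo-true values in dimension $p$, Wan, Fang and Jiang (2025) bounded their $\ell_1$ error by $(s_w/\phi^2)\sqrt{s\log(pK)/n}$, where $s_w$ is the sparsity of $w^*$ and $\phi^2$ is a compatibility factor. Their minimax lower bound does not match this. We show that, for $s\le p^{1/2-\iota}$ with any fixed $\iota>0$, the minimax rate is
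\[
1\wedge\frac{s_w}{\phi^2}\Big(\sqrt{\frac{s\wedge\log K}{n}}+\frac{s\log p}{n}\Big).
\]
Cross-validation attains this rate once the candidate fits are calibrated, and with uncalibrated Lasso fits it does not. The upper bound holds for general smooth losses, arbitrary candidate sets and sub-gaussian covariates, with no sparsity of the inverse Hessian. The factor $\phi^{-2}$ is unavoidable in general. For uncorrelated covariates and disjoint candidates we reduce it to $\phi^{-1}$, as in the earlier lower bound.
\end{abstract}

\section{Introduction}

Frequentist model averaging combines several fitted models with weights chosen by a Mallows or cross-validation criterion (Hansen, 2007; Hansen and Racine, 2012). A basic question is how close these weights are to the weights $w^*$ that are best in the population. The theory of convex aggregation (Tsybakov, 2003; Lecu\'e, 2013) does not answer it. That theory controls excess risk for given candidates, whereas $w^*$ is defined through the unknown limits of the candidates.

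In high dimensions, Ando and Li (2014) averaged small models after a screening step. He et al.\ (2023) bounded the weight error with exponentially many candidates, in terms of a gradient that need not vanish. More recently, Yu et al.\ (2026) gave non-asymptotic risk bounds for averages of Lasso fits, and Dong et al.\ (2026) gave a rate for the weights when the number of candidates is fixed. The closest work is Wan, Fang and Jiang (2025), abbreviated WFJ below. They prove that the $J$-fold cross-validation weights $\hat w$ satisfy, with high probability,
\begin{equation}\label{eq:wfj}
\|\hat w-w^*\|_1\lesssim\frac{|S|}{\phi^2(S)}T+\|w^*_{S^c}\|_1+\Big(\frac{|S|}{\phi^2(S)}\Psi\|w^*_{S^c}\|_1\Big)^{1/2}
\quad\text{if }|S|\lesssim\frac{\phi^2(S)}{\Psi}.
\end{equation}
Here $T$ is the estimation error of the candidates, equal to $\sqrt{s\log(pK)/n}$ under $s$-sparsity, and $\Psi\ge T$. For uncorrelated covariates and disjoint candidates they also prove a lower bound of order $(s_w/\phi)\sqrt{\log(K/s_w)/n}$. The two bounds differ by at least the factor $\sqrt s/\phi$.

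This paper identifies the optimal rate. The contributions are the following.
\begin{enumerate}
\item For the original estimator we prove a sharper oracle inequality, with no $\Psi$ and no restriction on $S$ (Theorem \ref{thm:cv}). For uncorrelated covariates and disjoint candidates we gain the missing factor $\phi$ (Proposition \ref{prop:orth}). We also show that the term $T$ is a real bias of Lasso-based weights (Proposition \ref{prop:lasso}).
\item We calibrate the candidates before averaging them. This replaces $T$ by $\sqrt{\log K/n}+T^2$ in polynomial time, and by $\sqrt{(s\wedge\log K)/n}+s\log p/n$ with a subset search (Theorem \ref{thm:cal}).
\item We prove a matching lower bound (Theorem \ref{thm:low} and Corollary \ref{cor}). In particular, the factor $s_w/\phi^2$ in \eqref{eq:wfj} cannot be improved under the assumptions of WFJ.
\end{enumerate}

The calibration builds on the debiased Lasso (Zhang and Zhang, 2014; Javanmard and Montanari, 2014), whose error $n^{-1/2}+s\log p/n$ for one coefficient is optimal by Cai and Guo (2017). Adjusting a fit so that a plug-in estimator becomes unbiased is the idea of targeted learning (van der Laan and Rubin, 2006). Under misspecification, debiasing usually relies on a sparse inverse Hessian (B\"uhlmann and van de Geer, 2015; Liang and Tan, 2025). We avoid this by using the approachability strategy of Blackwell (1956), in the potential form of Cesa-Bianchi and Lugosi (2003). Online algorithms were used for debiasing directions in a different way by Chernozhukov et al.\ (2021). Our comparison of supports resembles the method of Lepski (1991), and the $s\log p/n$ part of the lower bound adapts the mixture argument of Ingster et al.\ (2010).

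Section \ref{sec:method} describes the estimators, Section \ref{sec:theory} states the results, and Section \ref{sec:end} lists what remains open. All proofs are in the Appendix.

\medskip
\noindent{\sc Notation.} We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_{\psi_2}$, $\|\cdot\|_{\psi_1}$ for the sub-gaussian and sub-exponential norms. The vector $v_A$ is $v$ with its entries outside $A$ set to zero, and $H_{AA}^{-1}v_A$ is read as a vector supported on $A$. For $U\subset\R^p$ put $\Gamma(U)=\E\sup_{u\in U}|\ip gu|$, where $g\sim N(0,I_p)$. We assume $p,K\ge2$ and put $\lambda=\sqrt{\log(pK)/n}$. Constants $c,C$ depend only on $J$ and on the constants in the assumptions and the procedure. Rounding of subsample sizes is ignored.

\section{High-Dimensional Model Averaging via Calibrated Cross-Validation}\label{sec:method}

We observe $n$ independent copies of $(Y,X)$ with $X\in\R^p$. Let $L(y,\mu)$ be a convex loss with derivatives $L',L''$ in $\mu$. Put
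\[
R(\beta)=\E L(Y,X^\top\beta),\qquad H(\beta)=\E\{L''(Y,X^\top\beta)XX^\top\},
\]
and let $R_{\mathcal I}$ be the empirical risk on a subsample $\mathcal I$.

\subsection{Model Averaging Estimation}

The candidate models are arbitrary nonempty sets $\A_1,\dots,\A_K\subseteq[p]$. The pseudo-true value $b_k$ minimizes $R$ over vectors supported on $\A_k$. Put $B=(b_1,\dots,b_K)$ and $s_u=1\vee\max_k\|b_k\|_0$. The target $w^*$ is any minimizer of $R(Bw)$ over the simplex $\W$. For nonempty $S\subseteq[K]$ the compatibility factor is
\[
\phi^2(S)=\inf\big\{|S|\,\|B\Delta\|^2/\|\Delta_S\|_1^2:\ \Delta\in\W-w^*,\ \Delta_S\neq0\big\}.
\]
WFJ add a cone constraint on $\Delta$. It always holds (Lemma \ref{lem:simplex}), so the two definitions agree.

Split the data into a fixed number $J\ge2$ of equal folds $\mathcal I_m$. Let the columns $\hat b_k^{[-m]}$ of $\hat B^{[-m]}$ be fits supported on $\A_k$ and computed without fold $m$. The cross-validation weights are
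\begin{equation}\label{eq:cv}
\hat w\in\arg\min_{w\in\W}\sum_{m=1}^JR_{\mathcal I_m}(\hat B^{[-m]}w).
\end{equation}

\subsection{Calibration of Candidate Models}

To first order, the errors $e_k=\hat b_k-b_k$ affect the weights through $\ip{\nabla R(Bw^*)}{e_k}$ and $\ip{H(Bw^*)b_l}{e_k}$. For penalized fits these can be as large as $\|e_k\|$. We move each fit slightly so that they nearly vanish. The procedure has two versions. Each specifies initial fits, a finite set $\N$ of unit vectors, and a level $\zeta$.

\emph{Version I.} The initial fits are penalized fits such as the Lasso, $\N$ consists of the coordinate vectors, and $\zeta=\lambda$.

\emph{Version II.} Bounds $s\ge s_u$ and $K_\beta\ge\max_k\|b_k\|$ are given. For each $M\subseteq[p]$ with $|M|\le s$, fix one minimizer of the empirical risk over vectors supported on $M$ with norm at most $K_\beta$. The initial fit $\hat b_k$ is the best of these with $M\subseteq\A_k$. The set $\N$ is the union, over $|M|\le3s$, of $\frac12$-nets of size at most $5^{3s}$ of the unit spheres of $\R^M$. Finally $\zeta=\sqrt{s\log p/n}$.

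In both versions $\log|\N|\le Cn\zeta^2$. Let $\N_k$ be the set of $v\in\N$ supported on $\A_k$, and put
\[
\|d\|_{(k)}=\min\Big\{\sum|c_v|:\ d=\sum_{v\in\N_k}c_vv\Big\}.
\]
In Version I this is the $\ell_1$ norm. In Version II it is at most $2\|d\|$ for $3s$-sparse $d$ supported on $\A_k$.

Given a training set, split it into three parts $\D_1,\D_2,\D_3$ of size $N$ and proceed as follows.
\begin{enumerate}
\item On $\D_1$, compute the initial fits $\hat B=(\hat b_1,\dots,\hat b_K)$ and the weights $\bar w$ given by \eqref{eq:cv}. Put $\bar\beta=\hat B\bar w$ and, for $k,l\in[K]$,
\[
Z_0=L'(Y,X^\top\bar\beta),\qquad Z_l=L''(Y,X^\top\bar\beta)X^\top\hat b_l,\qquad V_k=L''(Y,X^\top\hat b_k).
\]
Given $\D_1$, let $a_j=\E(Z_jX)$ for $0\le j\le K$, and $H_k=\E(V_kXX^\top)$. Thus $a_0=\nabla R(\bar\beta)$, $a_l=H(\bar\beta)\hat b_l$ and $H_k=H(\hat b_k)$. Let $\hat a_j$ and $\hat H_k$ be their sample versions on $\D_2$.

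\item Estimate each $\theta_{jk}=\ip{a_j}{b_k-\hat b_k}$.

(a) Use this step in Version I, and in Version II when $\log K\le s$. Fix a large constant $C_0$, start from $G_0=0$, and pass once through the observations $i=1,\dots,N$ of $\D_2$:
\[
h_i=\sum_{v\in\N_k}\sinh(\zeta\ip v{G_{i-1}})\,v,\qquad u_i=\frac{C_0h_i}{\|h_i\|},\qquad G_i=G_{i-1}+(Z_{ji}-V_{ki}X_i^\top u_i)X_i,
\]
with $u_i=0$ if $h_i=0$. Put $\hat u_{jk}=N^{-1}\sum_iu_i$ and $\hat\theta_{jk}=-\ip{\hat u_{jk}}{\nabla R_{\D_3}(\hat b_k)}$.

(b) Use this step in Version II when $\log K>s$. Put $\hat u_{jk}(A)=(\hat H_k)_{AA}^{-1}(\hat a_j)_A$, or zero if the matrix is singular, and
\[
\hat\theta_{jk}=\min_M\max_{M'}\big\{-\ip{\hat u_{jk}(M\cup M'\cup\supp\hat b_k)}{\nabla R_{\D_3}(\hat b_k)}\big\}.
\]
Here $M$ and $M'$ range over subsets of $\A_k$ of size at most $s$.

\item Return $\tilde b_k=\hat b_k+\tilde d_k$, where $\tilde d_k$ minimizes the convex function
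\begin{equation}\label{eq:calib}
\|d\|^2\ \vee\ \zeta\|d\|_{(k)}\ \vee\ \max_{0\le j\le K}|\ip{\hat a_j}d-\hat\theta_{jk}|
\end{equation}
over $d$ supported on $\A_k$.
\end{enumerate}
The \emph{calibrated weights} $\tilde w$ are given by \eqref{eq:cv} with these fits, computed on each of the $J$ training sets. Version I runs in polynomial time, and its calibration uses no knowledge of the sparsity. Version II costs an extra factor $p^{O(s)}$. Neither version uses $S$ or $\phi$.

\section{Theoretical Results}\label{sec:theory}

\begin{assumption}\label{as:loss}
The function $\mu\mapsto\inf_yL''(y,\mu)$ is positive and continuous, and $L''\le L_u$.
\end{assumption}
\begin{assumption}\label{as:cov}
$\|X\|_{\psi_2}\le K_x$, $\|L'(Y,0)\|_{\psi_2}\le K_y$, $\E XX^\top\succeq\kappa_lI_p$ with $\kappa_l>0$, and $\max_k\|b_k\|\le K_\beta$.
\end{assumption}
\begin{assumption}\label{as:fit}
Let $T=\sqrt{s_u}\,\lambda$, or let $T=\lambda\vee\max_k\|b_k\|_q^{q/2}\lambda^{1-q/2}$ for some $q\in(0,1]$. With probability at least $1-(pK)^{-1}$, the penalized fits on all the subsamples used satisfy
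\[
\max_k\big\{\|\hat b_k-b_k\|^2\vee\lambda\|\hat b_k-b_k\|_1\big\}\le CT^2 .
\]
\end{assumption}
\begin{assumption}\label{as:smooth}
$|L''(y,\mu)-L''(y,\mu')|\le C|\mu-\mu'|$ for all $y,\mu,\mu'$.
\end{assumption}

Assumptions \ref{as:loss}--\ref{as:fit} are those under which WFJ prove \eqref{eq:wfj}, with the third written after a union bound over $k$. They verify it for the Lasso, SCAD and MCP. Assumption \ref{as:smooth} is the smoothness condition that they use for inference. The squared and logistic losses satisfy Assumptions \ref{as:loss} and \ref{as:smooth}.

\subsection{Upper Bound}

We begin with \eqref{eq:cv} for arbitrary fits. Put $e_k^{[-m]}=\hat b_k^{[-m]}-b_k$ and
\begin{gather*}
\tau^2=\max_m\Big\{\max_k\|e_k^{[-m]}\|^2\vee n^{-1/2}\Gamma\big(\{e_k^{[-m]}\}_{k\le K}\big)\Big\},\\
\rho=\max_k\|\nabla R(Bw^*)_{\A_k}\|,\qquad \delta_t=\sqrt{\frac{(s_u\wedge\log K)+t}n}.
\end{gather*}
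The Gaussian maximal inequality gives $\tau\le\max_{m,k}\|e_k^{[-m]}\|\vee\sqrt{2\log(2K)/n}$. The number $\rho$ measures misspecification. It is bounded, and it is zero if some candidate is correct.

\begin{theorem}\label{thm:cv}
Let Assumptions \ref{as:loss} and \ref{as:cov} hold and let $t\ge1$. With probability at least $1-e^{-t}$, for all nonempty $S\subseteq[K]$,
\[
\|\hat w-w^*\|_1\le C\frac{|S|}{\phi^2(S)}(\delta_t+\rho\tau+\tau^2)+C\frac{\sqrt{|S|}}{\phi(S)}\tau+3\|w^*_{S^c}\|_1 .
\]
\end{theorem}

Under Assumption \ref{as:fit} we have $\tau\lesssim T$. Taking $t=\log(pK)$ then gives \eqref{eq:wfj} without its last term and without the restriction on $S$. In the setting of the lower bound of WFJ, more is true.

\begin{proposition}\label{prop:orth}
Suppose that $L(y,\mu)=(y-\mu)^2/2$, $\E XX^\top=I_p$, and the sets $\A_k$ are disjoint. Let Assumptions \ref{as:cov} and \ref{as:fit} hold and let $S=\supp(w^*)$. With probability at least $1-2(pK)^{-1}$,
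\[
\|\hat w-w^*\|_1\le C|S|\,T/\phi(S).
\]
\end{proposition}

For bounded $s_u$, $K\asymp p$ and $s_w\le K^\alpha$ with $\alpha<1$, this is the order of their lower bound. The factor $T$, on the other hand, cannot be removed for the original estimator.

\begin{proposition}\label{prop:lasso}
Let $X\sim N(0,I_p)$ and $Y\mid X\sim N(2X_1+X^\top\vartheta,1)$, where $\vartheta_1=0$ and $\vartheta$ has $s$ nonzero entries, all equal to $s^{-1/2}$. Let $\A_1=\{1\}$ and $\A_2=\{2,\dots,p\}$, so that $\phi^2(\{1,2\})=5/2$. Use the squared loss, and fit both models by the Lasso with penalty $c_0\lambda\|\cdot\|_1$ for a large constant $c_0$. If $s\to\infty$ and $T=\sqrt s\,\lambda\to0$, then
\[
\|\hat w-w^*\|_1=\{6c_0/25+o_p(1)\}\,T .
\]
\end{proposition}

Calibration removes this bias. The following is the main upper bound.

\begin{theorem}\label{thm:cal}
Let Assumptions \ref{as:loss}, \ref{as:cov} and \ref{as:smooth} hold, and for Version I also Assumption \ref{as:fit}. For $t\ge1$ put
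\[
\epsilon=\sqrt{\frac{\log K+t}n}+T^2\quad\text{(Version I)},\qquad
\epsilon=\sqrt{\frac{(s\wedge\log K)+t}n}+\frac{s\log p}n\quad\text{(Version II)}.
\]
With probability at least $1-e^{-t}-2e^{-n\zeta^2}$, for all nonempty $S\subseteq[K]$,
\[
\|\tilde w-w^*\|_1\le C\frac{|S|}{\phi^2(S)}\,\epsilon+C\|w^*_{S^c}\|_1 .
\]
\end{theorem}

\begin{remark}
In Proposition \ref{prop:lasso}, the calibrated weights have error $O_p(n^{-1/2}+T^2)$. For $s\asymp\sqrt n/\log p$ this is $n^{-1/2}$, while the original weights have error of order $n^{-1/4}$. In Version II the number of candidates enters only through $s\wedge\log K$, even when $K=2^p-1$. The reason is that the $s$-sparse pseudo-true values form a set of Gaussian width $O(\sqrt s)$, whatever $p$ and $K$ are (Lemma \ref{lem:entropy}).
\end{remark}

\subsection{Lower Bound}

Take the squared loss. Given the candidate sets, let $\mathcal P$ be the class of laws with $X\sim N(0,\Sigma)$ and $Y\mid X\sim N(X^\top\beta,\sigma^2)$ such that
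\[
\tfrac12I_p\preceq\Sigma\preceq2I_p,\qquad\tfrac12\le\sigma^2\le1,\qquad\|\beta\|\le3,\qquad s_u\le s,
\]
and such that $\phi^2(S)\ge\phi_n^2$ for some $S\supseteq\supp(w^*)$ with $|S|\le s_w$. On this class $w^*$ is unique, Assumptions \ref{as:loss}, \ref{as:cov} and \ref{as:smooth} hold with universal constants, and \eqref{eq:wfj} gives the rate $s_wT/\phi_n^2$.

\begin{theorem}\label{thm:low}
Let $s\ge5$, $p\ge4s$, $6\le K\le2^{p/2}$, $3\le s_w\le K$ and $0<\phi_n^2\le s_w/608^2$. There are distinct sets $\A_1,\dots,\A_K$ and a universal $c>0$ such that every estimator $\check w$ satisfies
\[
\sup_{Q\in\mathcal P}Q^n\Big(\|\check w-w^*\|_1\ge c\Big[1\wedge\frac{s_w}{\phi_n^2}\Big\{\sqrt{\frac{s\wedge\log K}n}+\frac sn\log\Big(1+\frac p{s^2}\Big)\Big\}\Big]\Big)\ge\frac14 .
\]
\end{theorem}

Let $\mathfrak M$ be the infimum of all $r$ such that, for every list of $K$ candidate sets, some estimator has error at most $r$ with probability at least $4/5$ uniformly over $\mathcal P$. Theorem \ref{thm:low} and Version II of Theorem \ref{thm:cal} with $t=3$ give the following.

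\begin{corollary}\label{cor}
Under the conditions of Theorem \ref{thm:low}, suppose that $s\le p^{1/2-\iota}$ for a fixed $\iota>0$, or that $s\log p\le\sqrt{n(s\wedge\log K)}$. Then, with constants depending only on $\iota$,
\[
\mathfrak M\asymp1\wedge\frac{s_w}{\phi_n^2}\Big(\sqrt{\frac{s\wedge\log K}n}+\frac{s\log p}n\Big).
\]
\end{corollary}

The polynomial-time Version I attains this rate when $\log K\lesssim s\wedge\log p$.

\begin{remark}
The hypotheses behind the lower bound of WFJ have $\|\beta\|^2\gtrsim K\phi_n^2$. They satisfy Assumption \ref{as:cov} with bounded $K_y$ only if $K\phi_n^2\lesssim1$. This is the range in which their bound should be compared with Proposition \ref{prop:orth}, and in this range it is consistent with Corollary \ref{cor}.
\end{remark}

\section{Concluding Remark}\label{sec:end}

The gap between the two bounds of WFJ has two sources. The factor $\phi^{-2}$ is intrinsic under their assumptions, although $\phi^{-1}$ suffices for uncorrelated covariates and disjoint candidates. The factor $T$ comes from the bias of the fits, and calibration reduces it to the minimax order.

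Some questions remain. Corollary \ref{cor} concerns the worst list of candidates under hard sparsity. It does not cover the case where $s>p^{1/2-\iota}$ and the term $s\log p/n$ dominates. We also do not know whether the exact rate can be attained in polynomial time for all growing $s$ and $K$.

\appendix
\bigskip
\begin{center}\Large\bfseries Appendix\end{center}

The lemmas are stated in Appendix \ref{app:lem} and proved in Appendix \ref{app:lemproof}. Throughout, $\Delta$ is the weight vector under study minus $w^*$, and
\[
\nu=\|B\Delta\|,\qquad r_S=\|w^*_{S^c}\|_1,\qquad\bar\phi_S=\phi(S)/\sqrt{|S|}.
\]
We write $O(x)$ for a scalar or vector of norm at most $Cx$. Since $\|\Delta\|_1\le2$ and $\bar\phi_S\le4K_\beta$, Proposition \ref{prop:orth} is trivial unless $T\le c$, and Theorem \ref{thm:cal} is trivial unless $\epsilon\le c$. We assume these inequalities in the respective proofs.

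\section{Proof of Proposition}

\subsection{Proof of Proposition \ref{prop:orth}}
The $b_k$ are orthogonal, and $\nabla R(Bw^*)_{\A_k}=-(1-w_k^*)b_k$. By the optimality of $w^*$, the quantity $(1-w_k^*)\|b_k\|^2$ is maximal at every $k\in S$. Hence $\|b_k\|\le\|b_l\|$ for $k\notin S$ and $l\in S$. As $\|\Delta_{S^c}\|_1\le\|\Delta_S\|_1$,
\[
D:=\sum_k|\Delta_k|\,\|b_k\|\le2\sum_{l\in S}|\Delta_l|\,\|b_l\|\le2\sqrt{|S|}\,\nu .
\]
We bound the three terms of Lemma \ref{lem:basic} on the event of Assumption \ref{as:fit}. Condition on the data outside fold $m$. Apply Lemma \ref{lem:product} with $t=\log(JpK)$, with $U$ the normalized nonzero columns of $\hat B^{[-m]}$, and with $U'$ the convex hull of the columns. This gives
\[
|I_{1,m}|\le C\lambda\sum_k|\Delta_k|\,\|\hat b_k^{[-m]}\|\le CT(D+T).
\]
Also $|I_{2,m}|\le CTD$ and $|I_{3,m}|\le CT\nu$. Therefore $\nu^2\le CT\sqrt{|S|}\,\nu+CT^2$, so $\nu\le CT\sqrt{|S|}$. Finally $\|\Delta\|_1\le2\|\Delta_S\|_1\le2\sqrt{|S|}\,\nu/\phi(S)$. \qed

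\subsection{Proof of Proposition \ref{prop:lasso}}
Fix a training set $\mathcal I$ with sample second-moment matrix $\hat\Sigma$, and let $e=\hat b_2-\vartheta$. The standard Lasso bounds (Bickel et al., 2009; see also WFJ) give $\|\hat b_1-b_1\|=O_p(\lambda)$, $\|e\|=O_p(T)$ and $\lambda\|e\|_1=O_p(T^2)$. The Karush--Kuhn--Tucker conditions give
\[
\ip{\hat b_2}{\nabla R_{\mathcal I}(\hat b_2)}=-c_0\lambda\|\hat b_2\|_1=-c_0T+O_p(T^2),\qquad|\ip e{\nabla R_{\mathcal I}(\hat b_2)}|\le c_0\lambda\|e\|_1 .
\]
On the other hand, since $\|(\hat\Sigma-I_p)\vartheta\|_\infty=O_p(\lambda)$,
\[
\ip\vartheta{\nabla R_{\mathcal I}(\hat b_2)}=\ip\vartheta{\nabla R_{\mathcal I}(\vartheta)}+\vartheta^\top\hat\Sigma e=\ip\vartheta e+O_p(n^{-1/2}+T^2).
\]
As $\lambda=o(T)$, it follows that $\ip\vartheta e=-c_0T+o_p(T)$.

The weight $\hat w_2$ is the projection onto $[0,1]$ of the ratio of the held-out averages of $(Y-X^\top\hat b_1)X^\top(\hat b_2-\hat b_1)$ and $\{X^\top(\hat b_2-\hat b_1)\}^2$. On each fold these averages are within $O_p(n^{-1/2})$ of their conditional means. The means are $1+\ip\vartheta e+o_p(T)$ and $5+2\ip\vartheta e+o_p(T)$. Hence $\hat w_2=\frac15-\frac3{25}c_0T+o_p(T)$, while $w_2^*=\frac15$. \qed

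\section{Proof of Theorem}

\subsection{Proof of Theorem \ref{thm:cv}}
We show that, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:pred}
\nu^2\le C(\delta_t+\rho\tau+\tau^2)\|\Delta\|_1+C\tau^2 .
\end{equation}
The theorem then follows from Lemma \ref{lem:simplex}. Since $\nu^2\le2K_\beta^2\|\Delta\|_1$, only the case $\tau\vee\delta_t\le1$ matters.

Condition on the data outside fold $m$, and let $\tau_m^2$ be the $m$th term in the definition of $\tau^2$. If $\tau_m\le1$, apply Lemma \ref{lem:product} with $U$ the set of columns of $\hat B^{[-m]}$ and $U'$ its convex hull. By Lemma \ref{lem:entropy},
\[
\Gamma(U)=\Gamma(U')\le C\sqrt{s_u\wedge\log K}+\sqrt n\,\tau_m^2 .
\]
A union bound over $m$ shows that, with probability at least $1-e^{-t}$, the first term of Lemma \ref{lem:basic} satisfies
\begin{equation}\label{eq:I1}
\max_m|I_{1,m}|\le C(\delta_t+\tau^2)\|\Delta\|_1\qquad\text{whenever }\tau\le1 .
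\end{equation}
Moreover $|I_{2,m}|\le\rho\tau\|\Delta\|_1$ and $|I_{3,m}|\le C\tau\nu$. Lemma \ref{lem:basic} and Young's inequality give \eqref{eq:pred}. \qed

\subsection{Proof of Theorem \ref{thm:cal}}
In Version II put $T=\zeta$. In both versions $\zeta\le T\le\sqrt\epsilon$ and $\delta_t\le\epsilon$.

Call a bound \emph{typical} if, for any prescribed constant $L_0$, it fails with probability at most $e^{-L_0n\zeta^2}$ once its constant is large enough. We use boundedly many typical bounds, and $n\zeta^2\ge\log2$, so together they fail with probability at most $e^{-n\zeta^2}$. Assumption \ref{as:fit} costs another $e^{-n\zeta^2}$ in Version I. The remaining $J+1$ events are used at level $t+\log(J+1)$. Steps 1--3 concern one fixed training set.

By the Gaussian maximal inequality over $\N$, any vectors $f_k$ supported on $\A_k$ satisfy
\begin{equation}\label{eq:width}
\Gamma(\{f_k\}_{k\le K})\le C\sqrt n\,\zeta\max_k\|f_k\|_{(k)} .
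\end{equation}

\emph{Step 1: initial fits and pilot.} For all initial fits, including those inside the pilot cross-validation, $d_k=b_k-\hat b_k$ satisfies
\begin{equation}\label{eq:init}
\|d_k\|^2\vee\zeta\|d_k\|_{(k)}\le CT^2 .
\end{equation}
In Version I this is Assumption \ref{as:fit}. In Version II, apply Lemma \ref{lem:product} to the sets of $2s$-sparse vectors of norm at most $1$ and at most $K_\beta$. Both have $\Gamma\le C\sqrt{s\log p}$. For a fit on a subsample $\mathcal I$, we obtain the typical bound
\[
0\ge R_{\mathcal I}(\hat b_k)-R_{\mathcal I}(b_k)\ge R(\hat b_k)-R(b_k)-C\zeta\|d_k\|\ge\tfrac\kappa2\|d_k\|^2-C\zeta\|d_k\|
\]
for all $k$ at once. This gives \eqref{eq:init}, because $d_k$ is $2s$-sparse.

By \eqref{eq:width} and \eqref{eq:init}, the pilot cross-validation has $\tau\le CT$. Using \eqref{eq:pred} at level $L_0n\zeta^2$ gives the typical bound $\|B(\bar w-w^*)\|^2\le CT\|\bar w-w^*\|_1+CT^2$. Put $\eta=\|\bar\beta-Bw^*\|$, so that $\eta\le\|B(\bar w-w^*)\|+CT$. By Lemma \ref{lem:simplex}, for all $S$,
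\begin{equation}\label{eq:pilot}
\eta^2\le CT,\qquad\eta\le C\big(T/\bar\phi_S+\sqrt{Tr_S}\big).
\end{equation}

\emph{Step 2: the bound $\max_{j,k}|\hat\theta_{jk}-\theta_{jk}|\le C\epsilon$.} Condition on $\D_1$. The $Z_j$ have bounded sub-gaussian norms and $0\le V_k\le L_u$. The $\hat b_k$ take at most $e^{Cn\zeta^2}$ distinct values: at most $K$ in Version I and at most $(p+1)^s$ in Version II. Bernstein's inequality and a union bound give the typical bounds
\begin{equation}\label{eq:bern}
\max_{j,\ v\in\N}|\ip v{\hat a_j-a_j}|\le C\zeta,\qquad\max_{k,\ v,v'\in\N}|v^\top(\hat H_k-H_k)v'|\le C\zeta .
\end{equation}
Let $u$ be supported on $\A_k$ with $\|u\|\le C$. Then $\ip u{\nabla R(b_k)}=0$, and $\nabla R(b_k)=\nabla R(\hat b_k)+H_kd_k+O(T^2)$ by Lemma \ref{lem:curv}. Hence
\begin{equation}\label{eq:debias}
-\ip u{\nabla R_{\D_3}(\hat b_k)}-\theta_{jk}=\ip{H_ku-a_j}{d_k}-\ip u{\nabla R_{\D_3}(\hat b_k)-\nabla R(\hat b_k)}+O(T^2).
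\end{equation}

In case (a) we have $\log K\le Cn\zeta^2$. By Lemma \ref{lem:blackwell} and a union bound over $(j,k)$, the first term on the right of \eqref{eq:debias} at $u=\hat u_{jk}$ is typically at most $C\zeta\|d_k\|_{(k)}\le CT^2$ in absolute value. The sets $\{\hat u_{jk}\}$ and $\{\hat b_k\}$ are bounded, independent of $\D_3$, and of size at most $K(K+1)$. By Lemma \ref{lem:product}, the second term is $O(\sqrt{(\log K+t)/n})=O(\epsilon)$.

In case (b), let $A\subseteq\A_k$ and $|A|\le3s$. By \eqref{eq:bern}, both $\|(\hat H_k-H_k)_{AA}\|$ and $\|(\hat a_j-a_j)_A\|$ are at most $CT$. Put $a_0^\circ=a_0$, $a_l^\circ=H(\bar\beta)b_l$ and $u_{jk}(A)=H(b_k)_{AA}^{-1}(a_j^\circ)_A$. Lemma \ref{lem:curv} and \eqref{eq:init} give
\[
\|\{H_k\hat u_{jk}(A)-a_j\}_A\|\le CT,\qquad\|\hat u_{jk}(A)-u_{jk}(A)\|\le CT .
\]
The differences $\hat u_{jk}(A)-u_{jk}(A)$ are $3s$-sparse. By Lemma \ref{lem:entropy}, the set of all $\hat u_{jk}(A)$ therefore has
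\[
\Gamma\le C\sqrt s+CT\sqrt{s\log p}=C(\sqrt s+\sqrt n\,T^2).
\]
The same bound holds for $\{\hat b_k\}$ by Lemma \ref{lem:entropy} and \eqref{eq:width}. Lemma \ref{lem:product} shows that the second term in \eqref{eq:debias} is $O(\epsilon)$, uniformly in $(j,k,A)$. The first term is $O(T^2)$ whenever $A\supseteq\supp b_k\cup\supp\hat b_k$. Taking $M=\supp b_k$ in the definition of $\hat\theta_{jk}$ gives $\hat\theta_{jk}\le\theta_{jk}+C\epsilon$. Taking $M'=\supp b_k$ gives $\hat\theta_{jk}\ge\theta_{jk}-C\epsilon$.

\emph{Step 3: calibrated fits.} By \eqref{eq:init}, \eqref{eq:bern} and Step 2, the function \eqref{eq:calib} is at most $C\epsilon$ at $d_k$, hence also at $\tilde d_k$. Put $\tilde e_k=\tilde b_k-b_k=\tilde d_k-d_k$. Since $|\ip{\hat a_j-a_j}{\tilde e_k}|\le C\zeta\|\tilde e_k\|_{(k)}$, we obtain
\begin{equation}\label{eq:tilde}
\|\tilde e_k\|^2\ \vee\ \zeta\|\tilde e_k\|_{(k)}\ \vee\ \max_j|\ip{a_j}{\tilde e_k}|\le C\epsilon .
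\end{equation}

\emph{Step 4: the weights.} Apply Lemma \ref{lem:basic} to the calibrated fits, with $\Delta=\tilde w-w^*$. By \eqref{eq:width} and \eqref{eq:tilde} they have $\tau^2\le C\epsilon$. Thus \eqref{eq:I1} gives $|I_{1,m}|\le C\epsilon\|\Delta\|_1$.

Fix $m$ and use the objects built on its training set. By Lemma \ref{lem:curv}, \eqref{eq:init} and \eqref{eq:pilot},
\[
\nabla R(Bw^*)=a_0+H(\bar\beta)(Bw^*-\bar\beta)+O(\eta^2)=a_0+\sum_l(w_l^*-\bar w_l)a_l+O(T).
\]
With \eqref{eq:tilde} and $T\le\sqrt\epsilon$, this gives $|I_{2,m}|\le C\epsilon\|\Delta\|_1$.

The segment from $B\tilde w$ to $\tilde B\tilde w$ lies within $\eta+\nu+C\sqrt\epsilon$ of $\bar\beta$. Hence
\[
I_{3,m}=\sum_{k,l}\tilde w_k\Delta_l\ip{H(\bar\beta)b_l}{\tilde e_k}+O\big(\sqrt\epsilon\,(\eta+\nu+\sqrt\epsilon)\,\nu\big).
\]
As $H(\bar\beta)b_l=a_l+O(T)$, the sum is $O(\epsilon\|\Delta\|_1)$. Now use $\epsilon\le c$, $\nu\le K_\beta\|\Delta\|_1$ and Young's inequality in Lemma \ref{lem:basic}. We get
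\[
\nu^2\le C\epsilon\|\Delta\|_1+C\epsilon\eta^2,
\]
where $\eta$ is now the largest of the $J$ pilot errors. By Lemma \ref{lem:simplex},
\[
\|\Delta\|_1\le C\big(\epsilon/\bar\phi_S^2+\sqrt\epsilon\,\eta/\bar\phi_S+r_S\big).
\]
By \eqref{eq:pilot}, the middle term is at most $C(\sqrt\epsilon\,T/\bar\phi_S^2+\sqrt{\epsilon Tr_S}/\bar\phi_S)\le C(\epsilon/\bar\phi_S^2+r_S)$. \qed

\subsection{Proof of Theorem \ref{thm:low}}
Put $h=19\phi_n/\sqrt{s_w}\le1/32$. We give one construction for each of the two terms and use the one with the larger bound. In both we show that
\begin{equation}\label{eq:compat}
\|\Delta\|_1\le19\|B\Delta\|/h\qquad\text{for all }\Delta\in\W-w^* .
\end{equation}
Then every $S\supseteq\supp(w^*)$ with $|S|=s_w$ has $\phi^2(S)\ge\phi_n^2$.

The last $\lceil p/2\rceil$ covariates, and any others not mentioned, are standard normal and independent of everything else. We bring the number of candidates up to $K$ with distinct nonempty subsets of these last covariates. These \emph{null models} have $b_k=0$.

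\emph{First term.} Let $\ell=\lfloor(s-1)/2\rfloor\wedge\lfloor8\log(K-2)\rfloor$ and $M=4\vee\lceil e^{\ell/8}\rceil$. Then $\ell\ge2$, $\ell\ge c(s\wedge\log K)$ and $M\le K-2$. There are $M$ binary words of length $\ell$ at mutual Hamming distance at least $\ell/4$. This follows from the Varshamov--Gilbert bound, and, when $M=4$, by taking words that are constant on each half. Coding each letter by one of two positions gives sets $F_1,\dots,F_M\subset[2\ell]$ of size $\ell$ with $|F_k\setminus F_j|\ge\ell/4$ for $k\ne j$.

We use $4\ell+2\le p/2$ covariates, named $x,x'$ and $y_i,z_i$ for $i\in[2\ell]$. They have unit variances and are uncorrelated, except that $\operatorname{Cov}(x',z_i)=1/(4\sqrt\ell)$. The eigenvalues of $\Sigma$ lie between $1-\sqrt2/4$ and $1+\sqrt2/4$. The non-null models are
\[
\A_0=\{x\},\qquad\A_{0'}=\{x'\},\qquad\A_k=\{x\}\cup\{y_i,z_i:i\in F_k\},\quad k\in[M].
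\]
They have size at most $s$. The covariates within each model are orthonormal, so $b_k=\gamma_{\A_k}$, where $\gamma=\E(XY)=\Sigma\beta$.

For $v\in[0,1/4]$ let
\[
f(v)=\frac{16(1-v)h^2}{1+\sqrt{1-256(1-v)^2h^2}}\in[0,16h^2],\qquad\text{which solves }f=8(1-v)(h^2+f^2).
\]
Let $\omega=\frac14\wedge\sqrt{\ell/n}/(112h^2)$. Subtracting the equations for $v=0$ and $v=\omega$ gives $|f(0)-f(\omega)|\le10\omega h^2+\frac14|f(0)-f(\omega)|$. Hence $|f(0)-f(\omega)|\le14\omega h^2$.

For hypothesis $j\in[M]$, put $\omega_i=\omega\mathbf 1\{i\in F_j\}$ and $\alpha=\{1-\omega f(\omega)/2\}^{1/2}$. Take $\sigma^2=1$ and
\[
\gamma_x=\alpha,\qquad\gamma_{x'}=1,\qquad\gamma_{y_i}=h/\sqrt\ell,\qquad\gamma_{z_i}=f(\omega_i)/\sqrt\ell .
\]
Then $\|\beta\|\le2\|\gamma\|\le3$. We claim that $w^*$ has entries $w_0=\frac12-\omega$, $w_{0'}=\frac12$ and $w_j=\omega$. At this $w$, the vector $g=-\nabla R(Bw)=\gamma-\Sigma Bw$ has coordinates
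\[
g_x=\frac\alpha2,\qquad g_{x'}=\frac{\alpha^2}2,\qquad g_{y_i}=\frac{(1-\omega_i)h}{\sqrt\ell},\qquad g_{z_i}=\frac{(1-\omega_i)f(\omega_i)-1/8}{\sqrt\ell}.
\]
The equation for $f$ says that $\gamma_{y_i}g_{y_i}+\gamma_{z_i}g_{z_i}=0$ for every $i$. So $\ip{b_k}g=\alpha^2/2$ for every non-null model, and $\ip{b_k}g=0$ for every null model. These are the optimality conditions, which proves the claim.

To check \eqref{eq:compat}, let $u=\sum_{k\in[M]\setminus\{j\}}\Delta_k$. Each term of this sum is nonnegative.
\begin{itemize}
\item Summing the coordinates $y_i$ of $B\Delta$ over $i\notin F_j$ gives $h\sqrt\ell\,u/4\le\sqrt\ell\,\nu$, so $u\le4\nu/h$.
\item Summing them over $i\in F_j$ gives $|\Delta_j|\le\nu/h+u\le5\nu/h$.
\item The coordinates $x'$ and $x$ give $|\Delta_{0'}|\le\nu$ and $|\Delta_0+\Delta_j+u|\le2\nu$, so $|\Delta_0|\le2\nu+9\nu/h$.
\item The entries of $\Delta$ sum to zero, so the null models carry total weight at most $3\nu$.
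\end{itemize}
Altogether $\|\Delta\|_1\le18\nu/h+6\nu\le19\nu/h$.

Two hypotheses differ only in the coordinates $\gamma_{z_i}$. The Kullback--Leibler divergence between their $n$-fold laws is
\[
\tfrac n2(\gamma-\gamma')^\top\Sigma^{-1}(\gamma-\gamma')\le2n(14\omega h^2)^2\le\ell/32\le\tfrac14\log M .
\]
Their optimal weights are at $\ell_1$ distance $2\omega$. By Fano's inequality, under some hypothesis the error is at least $\omega$ with probability at least $1-\frac14-\log2/\log M\ge\frac14$.

\emph{Second term.} Take $\Sigma=I_p$, $\A_1=\{1\}$ and $\A_2=\{2,\dots,\lfloor p/2\rfloor\}$. Put $s'=s-1$, and choose $s'$ disjoint blocks of size $b=\lfloor(\lfloor p/2\rfloor-2)/s'\rfloor\ge p/(8s)$ in $\A_2\setminus\{2\}$. Let
\[
Y\mid X\sim N\big(h(X_1+X_2)+X^\top\vartheta,\ 1-\|\vartheta\|^2\big).
\]
Under the null hypothesis $\vartheta=0$. Under the alternative, $\vartheta$ has one uniformly chosen entry $\mu>0$ in each block, where
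\[
s'\mu^2=h^2\wedge\frac{s'}{2n}\log\Big(1+\frac b{2s'}\Big).
\]
In all cases $w^*$ is supported on $\{1,2\}$ and $w_2^*=(h^2+\|\vartheta\|^2)/(2h^2+\|\vartheta\|^2)$. The null and alternative weights are thus at $\ell_1$ distance at least $s'\mu^2/(3h^2)$. Also $\|\Delta\|_1\le2(|\Delta_1|+|\Delta_2|)\le\sqrt8\,\nu/h$, so \eqref{eq:compat} holds.

The vector $(Y-h(X_1+X_2),X)$ is Gaussian with covariance $I+N_\vartheta$, where $N_\vartheta=\big(\begin{smallmatrix}0&\vartheta^\top\\\vartheta&0\end{smallmatrix}\big)$. Under the null, the product of the one-observation likelihood ratios for $\vartheta$ and $\vartheta'$ has mean $\det(I-N_\vartheta N_{\vartheta'})^{-1/2}=(1-\ip\vartheta{\vartheta'})^{-1}$. For independent draws, $\ip\vartheta{\vartheta'}/\mu^2$ is binomial with parameters $(s',1/b)$. Since $(1-x)^{-1}\le e^{2x}$ on $[0,1/2]$, the $\chi^2$ divergence of the mixture from the null satisfies
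\[
1+\chi^2\le\E e^{2n\ip\vartheta{\vartheta'}}\le\exp\{s'(e^{2n\mu^2}-1)/b\}\le e^{1/2}.
\]
So the total variation distance is at most $1/2$. By Le Cam's method, under some hypothesis the error is at least $s'\mu^2/(6h^2)$ with probability at least $1/4$. Finally, $\log\{1+b/(2s')\}\ge\frac1{16}\log(1+p/s^2)$. \qed

\section{Some Useful Lemmas}\label{app:lem}

Assumptions \ref{as:loss} and \ref{as:cov} are in force in this section.

\begin{lemma}\label{lem:curv}
There are constants $\kappa,\Lambda>0$ such that $\kappa I_p\preceq H(\beta)\preceq\Lambda I_p$ and $\|\nabla R(\beta)\|\le C$ for $\|\beta\|\le2K_\beta+1$. Under Assumption \ref{as:smooth}, also $\|H(\beta)-H(\beta')\|\le C\|\beta-\beta'\|$.
\end{lemma}

\begin{lemma}\label{lem:simplex}
Let $\Delta\in\W-w^*$ and let $S\ne\emptyset$. Then $\|\Delta_{S^c}\|_1\le\|\Delta_S\|_1+2r_S$ and $\bar\phi_S\le4K_\beta$. If $\nu^2\le a\|\Delta\|_1+z^2$ with $a,z\ge0$, then
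\[
\nu\le2a/\bar\phi_S+\sqrt{2ar_S}+z,\qquad\|\Delta\|_1\le6a/\bar\phi_S^2+2z/\bar\phi_S+3r_S .
\]
\end{lemma}

\begin{lemma}\label{lem:basic}
Let $\hat w$ solve \eqref{eq:cv}, and write $B_m=\hat B^{[-m]}$. If $\tau\le1$, then
\[
\nu^2\le C\tau^2\|\Delta\|_1+C\max_m(|I_{1,m}|+|I_{2,m}|+|I_{3,m}|),
\]
where
\begin{gather*}
I_{1,m}=\ip{\nabla R_{\mathcal I_m}(B_m\hat w)-\nabla R(B_m\hat w)}{B_m\Delta},\qquad I_{2,m}=\ip{\nabla R(Bw^*)}{(B_m-B)\Delta},\\
I_{3,m}=\ip{\nabla R(B_m\hat w)-\nabla R(B\hat w)}{B\Delta}.
\end{gather*}
The same holds with $\tau$ replaced by $\max_{m,k}\|e_k^{[-m]}\|$.
\end{lemma}

\begin{lemma}\label{lem:product}
Let $U,U'$ be fixed sets of vectors of norm at most $C$, let $t\ge1$, and put $x=\{\Gamma(U)+\Gamma(U')+\sqrt t\}/\sqrt{|\mathcal I|}$. With probability at least $1-e^{-t}$,
\[
\sup_{u\in U,\ \beta\in U'}|\ip u{\nabla R_{\mathcal I}(\beta)-\nabla R(\beta)}|\le C(x+x^2).
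\]
\end{lemma}

\begin{lemma}\label{lem:entropy}
(i) $\Gamma(\{b_1,\dots,b_K\})\le C\sqrt{s_u\wedge\log K}$.

(ii) Let Assumption \ref{as:smooth} hold, let $s\ge s_u$, and fix a vector $a$ and a matrix $P$ of norm at most $C$. The set of all $H(b_k)_{AA}^{-1}a'_A$ with $k\in[K]$, $|A|\le3s$ and $a'\in\{a,Pb_1,\dots,Pb_K\}$ has $\Gamma\le C\sqrt s$.
\end{lemma}

\begin{lemma}\label{lem:blackwell}
Condition on $\D_1$, and suppose that $\max_k\|\hat b_k\|\le K_\beta+1$, $\zeta\le c$ and $C_0\ge\max_j\|a_j\|/\kappa$. For each constant $L_0$ there is $C$ such that, for each $(j,k)$, with probability at least $1-e^{-L_0n\zeta^2}$,
\[
\max_{v\in\N_k}|\ip v{H_k\hat u_{jk}-a_j}|\le C\zeta .
\]
\end{lemma}

\section{Proof of Lemma}\label{app:lemproof}

\subsection{Proof of Lemma \ref{lem:curv}}
Let $v$ be a unit vector. By the Cauchy--Schwarz inequality and the sub-gaussian tail bound, there is a constant $x_0$ with $\E[(X^\top v)^2\mathbf 1\{|X^\top\beta|>x_0\}]\le\kappa_l/2$. Hence
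\[
v^\top H(\beta)v\ge\frac{\kappa_l}2\min_{|\mu|\le x_0}\inf_yL''(y,\mu)>0 .
\]
The other bounds follow from H\"older's inequality and $|L'(Y,X^\top\beta)|\le|L'(Y,0)|+L_u|X^\top\beta|$. \qed

\subsection{Proof of Lemma \ref{lem:simplex}}
For $w=w^*+\Delta$ we have $\|w_{S^c}\|_1=1-\|w_S\|_1\le\|\Delta_S\|_1+r_S$, which gives the first claim. Fix $j\in S$. Some vertex $w$ of $\W$ has $|w_j-w_j^*|\ge1/2$, and $\|B(w-w^*)\|\le2K_\beta$. Hence $\bar\phi_S\le4K_\beta$.

The first claim gives $\|\Delta\|_1\le2\nu/\bar\phi_S+2r_S$. So $\nu^2\le2a\nu/\bar\phi_S+2ar_S+z^2$, which gives the bound on $\nu$. Substitute it back and use $2\sqrt{2ar_S}/\bar\phi_S\le2a/\bar\phi_S^2+r_S$. \qed

\subsection{Proof of Lemma \ref{lem:basic}}
The optimality of $w^*$ and of $\hat w$ gives $\ip{\nabla R(Bw^*)}{B\Delta}\ge0$ and $\sum_m\ip{\nabla R_{\mathcal I_m}(B_m\hat w)}{B_m\Delta}\le0$. By Lemma \ref{lem:curv},
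\[
\kappa\nu^2\le\ip{\nabla R(B\hat w)}{B\Delta}\le-\frac1J\sum_m\big\{I_{1,m}+I_{3,m}+\ip{\nabla R(B_m\hat w)}{(B_m-B)\Delta}\big\}.
\]
The last inner product differs from $I_{2,m}$ by at most $\Lambda(\tau+\nu)\tau\|\Delta\|_1\le\kappa\nu^2/2+C\tau^2\|\Delta\|_1$. Only the bound $\|e_k^{[-m]}\|\le\tau\le1$ was used. \qed

\subsection{Proof of Lemma \ref{lem:product}}
We use the following consequence of Dirksen (2015, Theorem 5.5). Let $\mathcal F$ be a class with $\sup_{f\in\mathcal F}\|f\|_{\psi_2}\le C$, and let $\gamma_2$ be Talagrand's functional. For $N$ observations and $t\ge1$, with probability at least $1-e^{-t}$,
\[
\sup_{f\in\mathcal F}\Big|\frac1N\sum_{i=1}^Nf_i^2-\E f^2\Big|\le C(y+y^2),\qquad y=\frac{\gamma_2(\mathcal F,\psi_2)+\sqrt t}{\sqrt N},
\]
where $f_i$ is the value of $f$ at observation $i$. Apply this at level $t+1$ to the two classes $\{X^\top u\pm L'(Y,X^\top\beta):(u,\beta)\in U\times U'\}$. Their $\psi_2$ increments are at most $C$ times the Euclidean distance in $(u,\beta)$. By the majorizing measure theorem (Talagrand, 2014), their $\gamma_2$ functionals are at most $C\{\Gamma(U)+\Gamma(U')\}$. Conclude with the identity $4ab=(a+b)^2-(a-b)^2$. \qed

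\subsection{Proof of Lemma \ref{lem:entropy}}
Fix constants $r$ and $\varsigma<1$. Let $\Phi:\R^p\to\R^p$ be $\varsigma$-Lipschitz on the ball of radius $2r+1$, with $\|\Phi(0)\|\le C$. Let $\mathcal X$ be the set of $s$-sparse $x$ such that $\|x\|\le r$ and $\Phi(x)$ agrees with $x$ on $\supp x$. We claim that, for $0<\varepsilon\le1$, the set $\mathcal X$ is covered by $\exp\{Cs\log^2(e/\varepsilon)\}$ balls of radius $\varepsilon$.

Put $\varepsilon'=(1-\varsigma)\varepsilon/2$. For $x\in\mathcal X$ let $z_0=0$. Let $z_{i+1}$ keep those entries of $\Phi(z_i)$ that lie in $\supp x$ and exceed $\varepsilon'/\sqrt s$ in absolute value. Then $\|z_{i+1}-x\|\le\varsigma\|z_i-x\|+\varepsilon'$. By induction, $\|z_i-x\|\le\varsigma^ir+\varepsilon/2$ and $\|z_i\|\le2r+1$. So $\|z_i-x\|\le\varepsilon$ after $C\log(e/\varepsilon)$ steps.

Since $\|\Phi(z_i)\|\le C$, at most $Cs/\varepsilon^2$ entries of $\Phi(z_i)$ exceed the threshold, and $z_{i+1}$ keeps at most $s$ of them. Given $z_i$, the vector $z_{i+1}$ thus takes at most $(C/\varepsilon^2)^s$ values as $x$ varies. This proves the claim.

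For (i), take $\Phi(z)=z-\Lambda^{-1}\nabla R(z)$, $r=K_\beta$ and $s=s_u$. By Lemma \ref{lem:curv} we may take $\varsigma=1-\kappa/\Lambda$, and every $b_k$ lies in $\mathcal X$. Dudley's entropy integral gives $\Gamma\le C\sqrt{s_u}$. The bound $K_\beta\sqrt{2\log(2K)}$ is the Gaussian maximal inequality.

For (ii), the claim gives a $2\varepsilon$-net of $\{b_k\}$, contained in that set, of log-size at most $Cs\log^2(e/\varepsilon)$. By Lemma \ref{lem:curv}, moving $b_k$ and the $b_l$ in $a'=Pb_l$ to net points changes $H(b_k)_{AA}^{-1}a'_A$ by at most $C\varepsilon$, uniformly in $A$. For fixed net points, apply the claim with sparsity $3s$ and $\Phi(z)=z-\Lambda^{-1}\{H(b_k)z-a'\}$. The whole set therefore has a $C\varepsilon$-cover of log-size at most $Cs\log^2(e/\varepsilon)$. Dudley's integral completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:blackwell}}
Let $\xi_i=G_i-G_{i-1}$. Given the past, its mean is $\mu_i=a_j-H_ku_i$, and $\|\ip v{\xi_i}\|_{\psi_1}\le C$ for every unit vector $v$. Since $H_k\succeq\kappa I_p$,
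\[
\ip{h_i}{\mu_i}\le\|h_i\|\,(\|a_j\|-C_0\kappa)\le0 .
\]
This is Blackwell's condition, and it holds without any knowledge of $H_k$ or $a_j$.

Let $\Pi_i=\sum_{v\in\N_k}\cosh(\zeta\ip v{G_i})$. We use the inequality
\[
\cosh(x+y)\le\cosh x+y\sinh x+(e^{|y|}-1-|y|)\cosh x .
\]
For $\zeta\le c$ it gives
\[
\E(\Pi_i\mid\text{past})\le(1+C\zeta^2)\Pi_{i-1}+\zeta\ip{h_i}{\mu_i}\le(1+C\zeta^2)\Pi_{i-1}.
\]
Hence $\E\Pi_N\le|\N|e^{CN\zeta^2}\le e^{Cn\zeta^2}$. By Markov's inequality, $\max_{v\in\N_k}|\ip v{G_N}|\le Cn\zeta$ with probability at least $1-\frac12e^{-L_0n\zeta^2}$.

Next, $\E[\exp\{\pm\zeta\ip v{\xi_i-\mu_i}\}\mid\text{past}]\le e^{C\zeta^2}$. Markov's inequality and a union bound give $\max_{v\in\N_k}|\ip v{G_N-\sum_i\mu_i}|\le Cn\zeta$ with the same probability. Since $\sum_i\mu_i=N(a_j-H_k\hat u_{jk})$ and $N\asymp n$, the lemma follows. \qed

\begin{thebibliography}{99}\small
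\bibitem{AL} T. Ando and K.-C. Li (2014). A model-averaging approach for high-dimensional regression. \emph{J. Amer. Statist. Assoc.} 109, 254--265.
\bibitem{BRT} P. Bickel, Y. Ritov and A. Tsybakov (2009). Simultaneous analysis of Lasso and Dantzig selector. \emph{Ann. Statist.} 37, 1705--1732.
\bibitem{Bl} D. Blackwell (1956). An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.} 6, 1--8.
\bibitem{BG} P. B\"uhlmann and S. van de Geer (2015). High-dimensional inference in misspecified linear models. \emph{Electron. J. Stat.} 9, 1449--1473.
\bibitem{CG} T. Cai and Z. Guo (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. \emph{Ann. Statist.} 45, 615--646.
\bibitem{CL} N. Cesa-Bianchi and G. Lugosi (2003). Potential-based algorithms in on-line prediction and game theory. \emph{Mach. Learn.} 51, 239--261.
\bibitem{CNSS} V. Chernozhukov, W. Newey, R. Singh and V. Syrgkanis (2021). Adversarial estimation of Riesz representers. arXiv:2101.00009.
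\bibitem{Di} S. Dirksen (2015). Tail bounds via generic chaining. \emph{Electron. J. Probab.} 20, no. 53.
\bibitem{Do} Y. Dong, J. Liao, A. Wan and W. Zhao (2026). Nuclear-norm regularized model averaging for high-dimensional matrix responses. arXiv:2612.26773.
\bibitem{Ha} B. Hansen (2007). Least squares model averaging. \emph{Econometrica} 75, 1175--1189.
\bibitem{HR} B. Hansen and J. Racine (2012). Jackknife model averaging. \emph{J. Econometrics} 167, 38--46.
\bibitem{He} B. He, S. Ma, X. Zhang and L.-X. Zhu (2023). Rank-based greedy model averaging for high-dimensional survival data. \emph{J. Amer. Statist. Assoc.} 118, 2658--2670.
\bibitem{ITV} Y. Ingster, A. Tsybakov and N. Verzelen (2010). Detection boundary in sparse regression. \emph{Electron. J. Stat.} 4, 1476--1526.
\bibitem{JM} A. Javanmard and A. Montanari (2014). Confidence intervals and hypothesis testing for high-dimensional regression. \emph{J. Mach. Learn. Res.} 15, 2869--2909.
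\bibitem{Le} G. Lecu\'e (2013). Empirical risk minimization is optimal for the convex aggregation problem. \emph{Bernoulli} 19, 2153--2166.
\bibitem{Lep} O. Lepski (1991). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 454--466.
\bibitem{LT} L. Liang and Z. Tan (2025). Debiased prediction inference with non-sparse loadings in misspecified high-dimensional regression models. arXiv:2507.10944.
\bibitem{Ta} M. Talagrand (2014). \emph{Upper and Lower Bounds for Stochastic Processes}. Springer.
\bibitem{Ts} A. Tsybakov (2003). Optimal rates of aggregation. \emph{Proc. COLT}, 303--313.
\bibitem{LR} M. van der Laan and D. Rubin (2006). Targeted maximum likelihood learning. \emph{Int. J. Biostat.} 2, article 11.
\bibitem{WFJ} Z. Wan, F. Fang and B. Jiang (2025). High-dimensional model averaging via cross-validation. arXiv:2506.08451.
\bibitem{Yu} D. Yu, W. Li and X. Zhang (2026). Optimal model averaging for high-dimensional models and scaling law. arXiv:2612.20667.
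\bibitem{ZZ} C.-H. Zhang and S. Zhang (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Stat. Soc. B} 76, 217--242.
\end{thebibliography}

\end{document}
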